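\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\K}{{\mathbf K}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\km}{{\mathcal M}}
\newcommand{\kt}{{\mathcal T}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ft}{{\mathfrak t}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
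\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{Algebraization of isolated singularities in optimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Artin, every reduced equidimensional isolated singularity can
be defined by polynomials. We give a quantitative form of this theorem. If the
singularity lies in $n$--space and its singular scheme has length $\nu$, then
it is defined by polynomials in $x_1,\dots,x_n,z$ of degree at most
$C_n\nu^{1/n}$ in $x$ and at most $C_n$ in $z$. No complete intersection or
Cohen--Macaulay hypothesis is made, and for every singularity the bound is
optimal up to the constant. It follows that a singularity of codimension $c$
is a union of branches of a projective variety of degree $O(\nu^{c/n})$, and
this exponent is optimal as well.
\end{abstract}

\maketitle

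\section*{Introduction}

The ground field $\K$ is algebraically closed of characteristic zero. We write
$x=(x_1,\dots,x_n)$, $\ko=\K[[x]]$, and $\fm$ for the maximal ideal of $\ko$.

Let $I\subset\ko$ be a radical ideal whose minimal primes all have height $c$,
where $1\le c<n$. Let $J$ be generated by $I$ and the $c\times c$ minors of the
Jacobian matrix of a set of generators of $I$. If $J$ is $\fm$--primary, we
call $X=\Spec\ko/I$ an {\bf isolated singularity of codimension $c$ in
$n$--space} and put
$$\nu(X)=\dim_\K\ko/J\,.$$
As $J/I$ is a Fitting ideal of the module of differentials, $\nu(X)$ depends
only on the isomorphism class of $X$. For a hypersurface it is the Tjurina
number. A scheme $Y$ {\bf has the singularity} $X$ at $p$ if
$\widehat\ko_{Y,p}\cong\ko/I$. For convergent germs over $\C$ this is the same
as analytic isomorphism \cite{Ar68}.

Artin proved in 1969 that every isolated singularity occurs on an algebraic
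variety \cite[Theorem 3.8]{Ar69}. The question treated here is how large the
equations of such a variety have to be.

For plane curves the order of magnitude is known. Greuel, Lossen and Shustin
\cite{GLS} realized every topological type with Milnor number $\mu$ in degree
at most $14\sqrt\mu$. Shustin \cite{Sh} realized every analytic type in degree
at most $3\sqrt\mu$, and conjectured a bound $O(\mu^{1/n})$ for functions of
$n$ variables. For isolated complete intersections, finite determinacy gives
equations whose degree is linear in the Tjurina number (see \cite{GP}). In
positive dimension, however, these are the only finitely determined ideals
\cite{GP}. For the other singularities one relies on approximation theorems
(see the survey \cite{Ro}), and we know of no earlier bound, polynomial in
$\nu$, that covers all of them. Our main result is the following.

\begin{theorem}\label{T1}
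For every $n$ there is a constant $C_n$ with the following property. Let
$X_1,\dots,X_r$ be isolated singularities of codimension $c$ in $n$--space, and
put $\nu=\nu(X_1)+\dots+\nu(X_r)$. Then there are polynomials
$G_1,\dots,G_m\in\K[x_1,\dots,x_n,z]$ with
\begin{equation}\label{upper}
\deg_xG_j\le C_n\,\nu^{1/n},\qquad \deg_zG_j\le C_n\,,
\end{equation}
such that the scheme $\{G_1=\dots=G_m=0\}\subset\A^{n+1}$ has the singularities
$X_1,\dots,X_r$ at $r$ distinct points.

Conversely, if this is achieved by polynomials with $\deg_xG_j\le a$ and
$\deg_zG_j\le b$, where $a,b\ge1$, then
\begin{equation}\label{lower}
\nu\le(n+1)\,n^{n+1}\,a^nb\,.
\end{equation}
\end{theorem}

So for every single singularity, and for every collection, the least possible
value of $a^nb$ equals $\nu$ up to a factor depending only on $n$. In
particular, $O(\nu)$ monomials suffice to write down the equations.

Theorem \ref{T1} also bounds the degree of an algebraic model. We say that $X$
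is a {\bf union of branches} of $Y$ at $p$ if it is isomorphic to a union of
irreducible components of $\Spec\widehat\ko_{Y,p}$. Over $\C$ such unions are
the Nash germs. Varieties are reduced, but may be reducible.

\begin{theorem}\label{T2}
For every $n$ there is a constant $C'_n$ such that, with $X_1,\dots,X_r$ and
$\nu$ as above, the following hold.
\begin{enumerate}
\item[(i)] There is a variety $Y\subset\PP^n$ of pure codimension $c$ and of
degree at most $C'_n\,\nu^{c/n}$ such that $X_1,\dots,X_r$ are unions of
branches of $Y$ at distinct points. For all $n$ and $c$ the exponent $c/n$ is
optimal, already for $r=1$.
\item[(ii)] There is a variety $Y\subset\PP^n$ of pure codimension $c$ and of
degree at most $C'_n\,\nu^{(c+1)/n}\le C'_n\,\nu$ which has the singularities
$X_1,\dots,X_r$ at distinct points.
\end{enumerate}
\end{theorem}

The proof does not compute the constants, and it gives no control of the
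varieties away from the prescribed points. We do not know whether the auxiliary
variable $z$ can always be omitted in Theorem \ref{T1}, or whether (ii) holds
with the exponent $c/n$.

\section{Strategy of the Proof}

Two methods were available, and each of them handles one half of the problem.

The method used for plane curves in \cite{GLS,Sh} attaches to a singularity a
zero--dimensional scheme of length $O(\mu)$ and puts this scheme in general
position. It then imposes independent conditions in degree $O(\sqrt\mu)$, and
the equation can be replaced by an interpolating polynomial. This last step
fails for an ideal which is not a complete intersection. Interpolating the
generators destroys their syzygies, and the dimension of the zero set usually
drops.

Artin's method approximates generators and syzygies together by algebraic power
series and then applies Hironaka's criterion for the equivalence of
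singularities \cite{Hi} (see also \cite{CS,MvS}). But the size of the system to
be solved is not bounded in terms of $n$, and the degree of an algebraic
solution may grow quickly with the size of the system.

The new ingredient here is a quadratic system of {\it bounded} size which
describes the singularity away from the origin and is unobstructed there. The
proof has three steps.

{\it Step 1}. We find $n(c+2)$ elements of $I$ which generate $I$, and show its
smoothness, outside a zero--dimensional scheme of length at most $n!\,\nu$.
After a change of coordinates this scheme imposes independent conditions in
degree $O(\nu^{1/n})$ (Section \ref{S2}).

{\it Step 2}. We extend these elements to the differential $y$ of a free graded
algebra, as in a Tate resolution \cite{Ta}, but we kill homology only away from
the origin and only up to degree $n+1$. A bounded number of generators suffices
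for this. The equation $y^2=0$ is smooth along our solution away from the
origin (Section \ref{S4}).

{\it Step 3}. We approximate $y$ by a solution $y'$ which involves one
algebraic function $z$ of bounded degree (Section \ref{S5}), and show that $y'$
is equivalent to $y$ (Section \ref{S6}). A local cohomology argument then
recovers the full ideal $I$ (Section \ref{S7}).

To make all bounds uniform we treat a whole sequence of singularities at once,
over a product ring (Section \ref{S3}). This is a variant of the use of
ultraproducts in approximation theory \cite{BDLD}.

\section{Jacobian Ideals and Zero--Dimensional Schemes}\label{S2}

\begin{lemma}\label{jac}
Let $X=\Spec\ko/I$ be an isolated singularity of codimension $c$. For
$\alpha=1,\dots,n$ there are an element $w_\alpha\in I$, a regular sequence
$f_\alpha=(f_{\alpha1},\dots,f_{\alpha c})$ in $I$, an element $\Delta_\alpha$
of the ideal of $c\times c$ minors of the Jacobian matrix of $f_\alpha$, and an
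element $\gamma_\alpha\in\ko$, such that
\begin{enumerate}
\item[(i)] $\gamma_\alpha I\subset(f_\alpha)$ and
$\gamma_\alpha-\Delta_\alpha\in I$;
\item[(ii)] the ideal $\fq=(w_1+\Delta_1,\dots,w_n+\Delta_n)$ is
$\fm$--primary, of colength at most $n!\,\nu(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\subset I$ be a finite--dimensional subspace which generates $I$.
Consider the pairs $(\ell,f)$, where $\ell$ consists of $n-c$ linear forms and
$f\in W^c$, and let $\Delta(\ell,f)$ be the Jacobian determinant of these $n$
series. Let $\Omega$ be the set of pairs which generate an $\fm$--primary
ideal. It is non--empty by prime avoidance. It is open, being the union over
$N$ of the sets where $\dim\ko/((\ell,f)+\fm^{N+1})\le N$. For
$(\ell,f)\in\Omega$ the sequence $f$ is regular.

{\it Step 1}. For $(\ell,f)\in\Omega$ we construct $\gamma$ with
$\gamma I\subset(f)$ and $\gamma\equiv\Delta(\ell,f)$ modulo $I$. We use the
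classical B\'ezoutian (cf.\ \cite{SS}). Complete $\ell$ to linear coordinates
$(\ell,u)$ in such a way that $\Delta(\ell,f)=\det(\partial f/\partial u)$. The
rings $B=\ko/(f)$ and $B_X=\ko/I$ are finite over $S=\K[[\ell]]$. The ring
$B_X$ is reduced and torsion free over $S$, and $S$ is normal. Hence the trace
of the generic fibre restricts to a map $\Tr:B_X\to S$. Write
$$f_i(\ell,u)-f_i(\ell,u')=\sum_{j=1}^ca_{ij}(\ell,u,u')\,(u_j-u'_j),$$
and let $\beta$ be the class of $\det(a_{ij})$ in $B\otimes_SB_X$. By Cramer's
rule $\beta$ annihilates all $u_j-u'_j$, so that
$$(h\otimes1)\,\beta=(1\otimes h)\,\beta\quad\text{for all }h\in\ko\,.$$
Let $\gamma\in\ko$ lift $(\mathrm{id}\otimes\Tr)(\beta)\in B$. For $h\in I$ we
have $1\otimes h=0$, and therefore $h\gamma\in(f)$. Now let $\Sigma$ be the
geometric generic fibre of $X\to\Spec S$, a finite reduced scheme. As a
function on $\Sigma\times\Sigma$, the element $\beta$ vanishes off the diagonal
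and equals $\det(\partial f/\partial u)$ on it. Summation over the second
variable gives $\gamma=\Delta(\ell,f)$ on $\Sigma$, hence in $B_X$.

{\it Step 2}. Since $\Omega$ is dense, the elements $w+\Delta(\ell,f)$ with
$w\in W$ and $(\ell,f)\in\Omega$ generate $J$. They define linear forms without
a common zero on the scheme $\Proj\bigoplus_sJ^s/\fm J^s$, which has dimension
$n-1$. As $W\times\Omega$ is irreducible, a general one of these forms is
non--zero at any given finite set of points. So we can choose successively $n$
of them without a common zero. The corresponding elements generate a reduction
$\fq$ of $J$ \cite{NR}. Thus $\dim\ko/\fq$ is the Samuel multiplicity $e(J)$,
and $e(J)\le n!\,\dim\ko/J$ by Lech's inequality \cite{Le}.
\end{proof}

For $n=2$ the next lemma is due to Shustin, with a better constant
\cite[Proposition 3]{Sh}. Its analogue for clusters, general in their
deformation class, is in \cite{GLS}. We use Borel's fixed point theorem, as is
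customary for Hilbert schemes \cite{Ha}, but for a group of non--linear
coordinate changes.

\begin{lemma}\label{embed}
Let $\fq_1,\dots,\fq_r\subset\ko$ be $\fm$--primary ideals of total colength
$N$, and put $D=\lceil2(n!\,N)^{1/n}\rceil$. There are distinct points
$p_1,\dots,p_r\in\A^n$ and isomorphisms $\widehat\ko_{\A^n,p_i}\cong\ko$ under
which the polynomials of degree less than $D$ map onto $\prod_i\ko/\fq_i$.
\end{lemma}

\begin{proof}
Call a finite $\K$--algebra {\it good} if it is spanned by the monomials of
degree less than $D$ in some $n$ of its elements, and {\it bad} otherwise.

{\it Step 1}. We show that every $N$--dimensional quotient of $\K[x]$ is good.
The bad quotients form a closed subset of the Hilbert scheme, because the $n$
elements can be represented by fixed polynomials and spanning is an open
condition. Suppose that this subset is not empty. Contracting a bad subscheme
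by homotheties, we obtain a bad subscheme supported at the origin. Thus the bad
ideals of colength $N$ in $\ko/\fm^{N+1}$ form a non--empty projective variety.
It is stable under the group of automorphisms of $\ko/\fm^{N+1}$ with diagonal
linear part. This group is connected and solvable, so it has a fixed point
\cite[Theorem 10.4]{Bo}.

The corresponding ideal $\fb\subset\ko$ is monomial, and it is stable under the
derivations $h\,\partial/\partial x_i$ with $h\in\fm^2$. Hence, if a monomial
$x^a\in\fb$ is divisible by $x_i$, then $\fm^2x^a/x_i\subset\fb$. Take a
monomial in $\fb$ of the least possible degree $e$ and apply this $e$ times. We
get $\fm^{2e}\subset\fb\subset\fm^e$. The second inclusion gives $N\ge e^n/n!$,
so $2e\le D$. The first one then shows that $\ko/\fb$ is good, a contradiction.

{\it Step 2}. The algebra $B=\prod_i\ko/\fq_i$ is a quotient of $\K[x]$, hence
good. The $n$--tuples which show this form a dense open subset of $B^n$. So we
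can lift one of them to elements $b_1,\dots,b_n\in\prod_i\ko$ whose linear
parts are independent in each factor. The homomorphism $x_j\mapsto b_j$
identifies the $i$--th factor with the completion of $\K[x]$ at a point $p_i$.
These points are distinct since $\K[x]\to B$ is onto.
\end{proof}

\section{Rings of Sequences}\label{S3}

Fix $n$ and $c$, and let a sequence of collections as in Theorem \ref{T1} be
given, indexed by $\lambda\in\N$. We shall prove that (\ref{upper}) can be
achieved for all members of the sequence with one constant. This is enough. If
no constant worked for all collections, we could take as the $\lambda$--th
member a collection for which the constant $\lambda$ fails.

Consider the $\lambda$--th collection, with total invariant $\nu_\lambda$.
Apply Lemma \ref{jac} to its members, and Lemma \ref{embed} to the resulting
ideals $\fq_i$. This gives an integer
\begin{equation}\label{Dbound}
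D_\lambda\le3(n!)^{2/n}\,\nu_\lambda^{1/n}
\end{equation}
and places the singularities at points $p_i\in\A^n$. By Lemma \ref{embed} there
are polynomials
$$\delta_{j,\lambda}=x_j^{D_\lambda}+(\text{terms of lower total degree}),
\qquad j=1,\dots,n,$$
which lie in $\fq_i$ at each $p_i$. Their common zero set is finite. Let
$R_\lambda$ be the product of the completions of $\K[x]$ at the points of this
set.

At the points $p_i$ we have the ideals of the singularities and the elements of
Lemma \ref{jac}. At the remaining points we take the unit ideal and put
$w_\alpha=f_{\alpha j}=1$ and $\gamma_\alpha=\Delta_\alpha=0$. This defines an
ideal $I_\lambda\subset R_\lambda$ and corresponding elements of $R_\lambda$.

\begin{definition}
Put $R=\prod_\lambda R_\lambda$ and, from now on, $I=\prod_\lambda I_\lambda$.
Let $P\subset R$ be the subring of sequences of polynomials $(g_\lambda)$ for
which $\deg g_\lambda/D_\lambda$ is bounded above. The data above define
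elements $\delta_j\in P$ and
$w_\alpha,f_{\alpha j},\gamma_\alpha,\Delta_\alpha\in R$. In any $P$--algebra
we denote the ideal $(\delta_1,\dots,\delta_n)$ by $\fd$.
\end{definition}

These rings are not Noetherian. An object of finite type over $P$ amounts to a
sequence of objects of bounded size whose coefficients have degree
$O(D_\lambda)$. The derivations $\partial/\partial x_i$ act on $R$ factor by
factor.

Let $M_\lambda$ be the span of the monomials $x^a$ with all $a_j<D_\lambda$,
and $M=\prod_\lambda M_\lambda$. The products $x^a\delta_\lambda^b$, with $x^a$
such a monomial and $b\in\N^n$, have the distinct monomials as their leading
forms. So they form a basis of $\K[x]$ which is compatible with degrees.
Consequently
\begin{equation}\label{structure}
P=\bigoplus_{b\in\N^n}M\,\delta^b,\qquad R=\prod_{b\in\N^n}M\,\delta^b .
\end{equation}
Thus $R$ is the $\fd$--adic completion of $P$. For every $s\ge1$, the sequence
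$\delta_1^s,\dots,\delta_n^s$ is regular in both rings, and the quotients
$R/(\delta_1^s,\dots,\delta_j^s)$ are $\fd$--adically separated.

Let $F$ be the list of the $n(c+2)$ elements $w_\alpha$, $f_{\alpha j}$,
$\gamma_\alpha-\Delta_\alpha$ of $I$. Membership in a finitely generated ideal
of $R$ can be checked factor by factor, and so can exactness of a complex of
finite free $R$--modules. Hence, by Lemma \ref{jac}, the Koszul complex
$K(f_\alpha)$ has no homology in positive degrees, and
\begin{equation}\label{incl}
\gamma_\alpha I\subset(f_\alpha),\qquad
\fd\subset(F)+(\gamma_1,\dots,\gamma_n),\qquad \fd\,I\subset(F)\,.
\end{equation}
We put
$$U=\Spec R\setminus V(F,\gamma_1,\dots,\gamma_n)\,.$$
By (\ref{incl}), every prime which does not contain $\fd$ belongs to $U$.

\section{Truncated Tate Resolutions}\label{S4}

Let $V=V_1\oplus\dots\oplus V_{n+2}$ be a finite--dimensional graded vector
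space and $\Lambda V$ the free graded--commutative algebra on $V$. It is
exterior on the odd generators and polynomial on the even ones. Let
$$L^j=\bigoplus_i\Hom\bigl(V_i,(\Lambda V)_{i-j}\bigr)$$
be the space of derivations of $\Lambda V$ which lower the degree by $j$. Each
$L^j$ has finite dimension, and $L=\bigoplus_jL^j$ is a graded Lie algebra.

\begin{definition}
Let $\km\subset L^1$ be the affine scheme given by the quadratic equations
$y^2=\frac12[y,y]=0$. For a $\K$--algebra $B$ and $y\in\km(B)$, let $\kt(y)$ be
the complex $(\Lambda V\otimes B,\,y)$.
\end{definition}

The terms of $\kt(y)$ are finite free $B$--modules, and $H_0(\kt(y))$ is the
quotient of $B$ by the ideal generated by $y(V_1)$. The operator $[y,\cdot\,]$
makes $L\otimes B$ into a complex. For a full Tate resolution this is the usual
tangent complex of deformation theory (cf.\ \cite{Pa}).

\begin{lemma}\label{tate}
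There are $V$ and $y\in\km(R)$ such that $y$ maps a basis of $V_1$ to the list
$F$, and $H_i(\kt(y))$ vanishes on $U$ for $1\le i\le n+1$.
\end{lemma}

\begin{proof}
The first condition defines $V_1$ and $y$ on it. Suppose that $V_1,\dots,V_i$
have been chosen, where $1\le i\le n+1$, and that the resulting complex $\kt$
has no homology on $U$ in degrees $1,\dots,i-1$.

The set $U$ is covered by the open sets where a member of $F$ is invertible and
by the sets $\Spec R[1/\gamma_\alpha]$. On the former, $1$ is a boundary, so
$\kt$ is exact. Consider $\kt$ over $R[1/\gamma_\alpha]$. It contains
$K(f_\alpha)$ as a subcomplex, and the quotient $\kn$ is a complex of finite
free modules. By (\ref{incl}) the inclusion is an isomorphism on $H_0$. Hence
$H_0(\kn)=0$, and $H_j(\kn)=H_j(\kt)$ for $j\ge1$. So $\kn$ is exact in degrees
less than $i$. Its cycles of degree $i$ therefore form a direct summand of
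$\kn_i$, and $H_i(\kt)[1/\gamma_\alpha]$ is finitely generated.

Clearing denominators, we find finitely many cycles of $\kt$ over $R$ whose
classes generate these $n$ modules. We let a basis of $V_{i+1}$ map to these
cycles. This kills $H_i$ on $U$ and does not change the lower homology.
\end{proof}

We fix such $V$ and $y$ for the rest of the paper. Differentiation of $[y,y]=0$
shows that the elements $\partial y/\partial x_i\in L^1\otimes R$ are cocycles.

\begin{proposition}\label{vanish}
Let $\kappa$ be the residue field of a prime $\fp\in U$. Then
$H^2(L\otimes\kappa)=0$, and $H^1(L\otimes\kappa)$ is spanned by the classes of
$\partial y/\partial x_1,\dots,\partial y/\partial x_n$.
\end{proposition}

\begin{proof}
Put $\overline\kt=\kt(y)\otimes\kappa$. The derivations which vanish on
$V_1,\dots,V_{i-1}$ form a subcomplex of $L\otimes\kappa$, and these
subcomplexes form a finite filtration. On the first page of its spectral
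sequence, the terms contributing to $H^j$ are
$\Hom(V_i,H_{i-j}(\overline\kt))$. If $F\not\subset\fp$, then $\overline\kt$ is
exact, and we are done.

Assume that $F\subset\fp$, and choose $\alpha$ with $\gamma_\alpha\notin\fp$.
Then also $\Delta_\alpha\notin\fp$. The differential of $\overline\kt$ vanishes
on $V_1$, and its linear part makes $\overline V=V\otimes\kappa$ into a
complex. On the second page the terms contributing to $H^j$ are
\begin{equation}\label{E2}
\Hom\bigl(H_i(\overline V),\,H_{i-j}(\overline\kt)\bigr),\qquad1\le i\le n+2\,.
\end{equation}

{\it Step 1}. We compute $H_i(\overline\kt)$ for $i\le n+1$. Over
$R[1/\gamma_\alpha]$, the complex $\kn=\kt(y)/K(f_\alpha)$ of free modules is
exact in degrees at most $n+1$. Hence so is $\kn\otimes\kappa$. Moreover
$K(f_\alpha)\otimes\kappa$ is the exterior algebra $\bigwedge\kappa^c$ with
zero differential. So the map
\begin{equation}\label{ext}
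{\textstyle\bigwedge^i}\kappa^c\longrightarrow H_i(\overline\kt)
\end{equation}
is surjective for $i\le n+1$ and injective for $i\le n$. Since $c<n$, it is
bijective for all $i\le n+1$, and $H_n(\overline\kt)=H_{n+1}(\overline\kt)=0$.

{\it Step 2}. Clearly $H_1(\overline V)=H_1(\overline\kt)=\kappa^c$. We claim
that $H_i(\overline V)=0$ for $2\le i\le n+1$. Suppose not, and take the least
such $i$ with $H_i(\overline V)\ne0$. Filter $\overline\kt$ by the powers of
the ideal generated by $\overline V$. In characteristic zero the first page of
the resulting spectral sequence is the free graded--commutative algebra on
$H_*(\overline V)$. In degrees less than $i$ this is $\bigwedge\kappa^c$, which
by (\ref{ext}) already has the dimension of the limit. So no non--zero
differential ends in these degrees, and $H_i(\overline V)$ consists of
permanent cycles. These are not hit by any differential, because the
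differentials increase the number of factors. Hence some class in
$H_i(\overline\kt)$ has no representative in the square of the ideal
$(\overline V)$. As $i\ge2$, this contradicts the surjectivity of (\ref{ext}).

{\it Step 3}. By Step 2 only $i=1$ and $i=n+2$ can contribute in (\ref{E2}). By
Step 1 the term with $i=n+2$ vanishes for $j=1,2$. We obtain $H^2=0$ and
$\dim H^1\le c$. Let $\xi_1,\dots,\xi_c\in V_1$ be the basis vectors with
$y(\xi_j)=f_{\alpha j}$. The map
$$L^1\otimes\kappa\longrightarrow\kappa^c,\qquad
\theta\longmapsto(\theta(\xi_1),\dots,\theta(\xi_c)),$$
vanishes on coboundaries, since the differential of $\overline\kt$ is zero on
$V_1$. It sends $\partial y/\partial x_i$ to $\partial f_\alpha/\partial x_i$.
These vectors span $\kappa^c$, because $\Delta_\alpha\notin\fp$. So the classes
of the $\partial y/\partial x_i$ span $H^1$.
\end{proof}

\begin{lemma}\label{smooth}
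The morphism $y:\Spec R\to\km$ maps $U$ into the smooth locus of $\km$.
\end{lemma}

\begin{proof}
We check the lifting criterion at the point $\bar y\in\km(\kappa)$ given by
$\fp\in U$. Let $B\to B/(\varepsilon)$ be a small extension of Artinian local
$\kappa$--algebras with residue field $\kappa$. Let $\tilde y\in L^1\otimes B$
lift a solution over $B/(\varepsilon)$ which deforms $\bar y$. Then
$\tilde y^2=\varepsilon\,o$ with $o\in L^2\otimes\kappa$. The identity
$[\tilde y,\tilde y^2]=0$ shows that $o$ is a cocycle. By Proposition
\ref{vanish}, $o=[\bar y,\theta]$ for some $\theta$, and
$\tilde y-\varepsilon\theta$ is a solution over $B$.
\end{proof}

\section{Approximation by Algebraic Solutions}\label{S5}

We use the following standard facts on henselian pairs, none of which needs a
Noetherian hypothesis \cite[Tags 09XD, 0A02]{St}. If $(B,\fb)$ is henselian,
then $\fb$ lies in the Jacobson radical, and a zero modulo $\fb$ of a square
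polynomial system lifts to $B$ if the Jacobian matrix is invertible there.
Complete pairs are henselian, and the property passes to quotient rings and to
smaller ideals.

Let $A$ be the henselization of $(P,\fd)$. It is a filtered colimit of \'etale
$P$--algebras $E$ with $E/\fd=P/\fd$, and $P\to R$ extends to $A\to R$. The
rings $E$ and $A$ are flat over $P$, so $\delta_1^s,\dots,\delta_n^s$ is a
regular sequence in them. Moreover, for all $s$,
\begin{equation}\label{quot}
P/\fd^s=E/\fd^s=A/\fd^s=R/\fd^s .
\end{equation}

Proposition \ref{approx} below is a non--Noetherian case of Elkik's theorem
\cite{El}; see \cite[\S5.4]{GR} and \cite[\S2.2]{BC} for such extensions. We
include a short proof of the case we need.

Let $\varphi$ be a column of polynomials in $\K[Y]$, $Y=(Y_1,\dots,Y_l)$, with
Jacobian matrix $\varphi'$, and put $\fa=(\varphi)$. Let $\fh\subset\K[Y]$ be
the ideal of all $T$ for which there is a polynomial matrix $\sigma$ with
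\begin{equation}\label{sigma1}
\varphi'\sigma\varphi\equiv T\varphi\pmod{\fa^2}.
\end{equation}
Differentiation of (\ref{sigma1}) gives
\begin{equation}\label{sigma2}
\varphi'\sigma\varphi'\equiv T\varphi'\pmod{\fa}.
\end{equation}
Condition (\ref{sigma1}) says that the map $dY_i\mapsto(\sigma\varphi)_i$,
composed with $d:\fa/\fa^2\to\bigoplus_i(\K[Y]/\fa)\,dY_i$, is multiplication
by $T$. At a smooth point of $V(\fa)$ the map $d$ has a left inverse, so $\fh$
does not vanish there. For a point $v$ with coordinates in a $\K$--algebra, let
$\fh(v)$ be the ideal generated by the values $T(v)$, $T\in\fh$.

\begin{lemma}\label{newton}
Let $t$ be a non--zero--divisor in a $\K$--algebra $B$ such that $(B,tB)$ is
henselian. Let $v\in B^l$ satisfy $t\in\fh(v)$ and $\varphi(v)\equiv0$ modulo
$t^3$. Then there is $v'\equiv v$ modulo $t^2$ with $\varphi(v')=0$.
\end{lemma}

\begin{proof}
Taking a $B$--linear combination, we find $T$ and $\sigma$ over $B[Y]$ which
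satisfy (\ref{sigma1}), (\ref{sigma2}) and $T(v)=t$. Consider the square system
$$\Phi(Y)=\sigma(Y)\varphi(Y)+\bigl(T(Y)-\sigma(Y)\varphi'(Y)\bigr)(Y-v)\,.$$
The expression $\varphi(Y)-\varphi'(Y)(Y-v)$ equals $\varphi(v)$ up to terms of
order at least two in $Y-v$. Therefore
$$\Phi(v+tu)=t^2\bigl(u+t\,\Psi_1(u)+\Psi_2(u)\bigr),$$
where $\Psi_1,\Psi_2$ are polynomial maps and all terms of $\Psi_2$ have degree
at least two. By the henselian property the bracket has a zero $u\in tB^l$. Put
$v'=v+tu$, and let $\fb\subset t^2B$ be the ideal generated by the entries of
$\varphi(v')$.

Multiply the equation $\Phi(v')=0$ by $\varphi'(v')$. By (\ref{sigma1}) and
(\ref{sigma2}),
$$T(v')\,\fb\subset\fb^2+t^2\fb=t^2\fb\,.$$
Since $T(v')\equiv t$ modulo $t^2$, it is $t$ times a unit. Cancelling $t$, we
get $\fb\subset t\fb$. So $\fb=0$ by Nakayama's lemma.
\end{proof}

\begin{proposition}\label{approx}
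For every $e$ there is $y'\in\km(A)$ whose image in $\km(R)$ is congruent to
$y$ modulo $\fd^e$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the equations of $\km$. By Lemma \ref{smooth}, every prime of
$R$ which contains $\fh(y)$ contains $\fd$. Choose $h\ge e$ such that the
elements $t_j=\delta_j^h$ lie in $\fh(y)$. Put $\ft=(t_1,\dots,t_n)$ and
$B_j=A/(t_1^3,\dots,t_j^3)$.

If $v\in L^1\otimes A$ is congruent to $y$ modulo $\ft^2$, then
$\ft\subset\fh(v)+\ft^2$ in $A$, by (\ref{quot}). Hence $\ft\subset\fh(v)$ by
Nakayama's lemma.

By (\ref{quot}) there is $v_n\in L^1\otimes A$ congruent to $y$ modulo
$(t_1^3,\dots,t_n^3)$. Then $\varphi(v_n)=0$ in $B_n$. Suppose that
$v_j\equiv y$ modulo $\ft^2$ and that $\varphi(v_j)=0$ in $B_j$. Lemma
\ref{newton} applies to $B_{j-1}$ and $t=t_j$. It gives $v_{j-1}\equiv v_j$
modulo $t_j^2$ with $\varphi(v_{j-1})=0$ in $B_{j-1}$. Finally we take
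$y'=v_0$.
\end{proof}

The next lemma is the reason why one auxiliary variable suffices.

\begin{lemma}\label{onevar}
Let $E$ be an \'etale $P$--algebra with $E/\fd=P/\fd$. There are $\zeta\in E$
and $g\in P[z]$ such that
\begin{enumerate}
\item[(i)] $g(\zeta)=0$, and $\zeta\equiv g'(\zeta)\equiv1$ modulo $\fd E$;
\item[(ii)] for every $a\in E$ there is $u\in P[\zeta]$ with $u\equiv1$ modulo
$\fd E$ and $ua\in P[\zeta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Zariski's main theorem \cite[Tag 00QB]{St} there is a finite $P$--subalgebra
$\overline E\subset E$ such that $\Spec E\to\Spec\overline E$ is an open
immersion. The map $\overline E/\fd\overline E\to E/\fd E=P/\fd$ is onto. So it
defines an open and closed immersion, and $P/\fd$ is a direct factor of
$\overline E/\fd\overline E$. Let $\zeta\in\overline E$ lift the idempotent of
this factor. Then $\zeta\equiv1$ modulo $\fd E$, and
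$\zeta\overline E\subset P\zeta+\fd\overline E$.

The finite $P$--module $Q=\overline E/P[\zeta]$ thus satisfies
$\zeta Q\subset\fd Q$. By the Cayley--Hamilton theorem it is annihilated by
$\chi(\zeta)$, where $\chi\in P[z]$ is congruent to a power of $z$ modulo
$\fd$. Next, $\Spec E/\fd E$ and the complement of $\Spec E$ are disjoint
closed subsets of $\Spec\overline E$. Choose $s\in\overline E$ which maps to
$1$ in $E/\fd E$ and vanishes on that complement. Then
$\overline E[1/s]=E[1/s]$. So for $a\in E$ we have $s^ja\in\overline E$ for
some $j$, and $u=\chi(\zeta)s^j$ satisfies (ii).

Finally write $\zeta-1=\sum_j\delta_ja_j$ with $a_j\in E$. By (ii) there are
$g_0,\dots,g_n\in P[z]$ with $g_0(\zeta)\equiv1$ modulo $\fd E$ and
$g_0(\zeta)a_j=g_j(\zeta)$. The polynomial $g=(z-1)g_0-\sum_j\delta_jg_j$
satisfies (i).
\end{proof}

\section{An Equivalence Criterion}\label{S6}

The following statement plays the part of Hironaka's criterion. As it holds
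over $R$, the exponent $e$ is uniform along the sequence of singularities.

\begin{proposition}\label{equiv}
There is an integer $e$ with the following property. For every $y'\in\km(R)$
with $y'\equiv y$ modulo $\fd^e$, there is a graded $\K$--algebra automorphism
$\Xi$ of $\Lambda V\otimes R$, congruent to the identity modulo $\fd^2$, such
that $\Xi\,y'\,\Xi^{-1}=y$.
\end{proposition}

\begin{proof}
For $v\in\km(R)$ consider the complex
$$R^n\oplus(L^0\otimes R)\stackrel{\tau_v}{\longrightarrow}L^1\otimes R
\stackrel{d_v}{\longrightarrow}L^2\otimes R,$$
where $\tau_v(a,\eta)=\sum_ia_i\,\partial v/\partial x_i+[v,\eta]$ and
$d_v=[v,\cdot\,]$.

{\it Step 1}. Let $S$ be the coordinate ring of the scheme of pairs of matrices
$(\tau,d)$ of these sizes with $d\tau=0$. Let $\fe\subset S$ be the ideal of
all $T$ such that $\tau\rho+\rho'd=T\cdot\mathrm{id}$ for some matrices
$\rho,\rho'$ over $S$. If the universal complex is exact in the middle over the
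residue field of a prime, then it is split exact there over the local ring, and
the prime does not contain $\fe$. Let $\fe(v)\subset R$ be the ideal generated
by the values of the elements of $\fe$ at $(\tau_v,d_v)$.

By Proposition \ref{vanish}, no prime of $U$ contains $\fe(y)$. Choose $h\ge1$
such that the elements $t_j=\delta_j^h$ lie in $\fe(y)$, and put
$\ft=(t_1,\dots,t_n)$. Let $v\in\km(R)$ be congruent to $y$ modulo $\ft^3$.
Then $(\tau_v,d_v)\equiv(\tau_y,d_y)$ modulo $\ft^2$, so $\ft\subset\fe(v)$ by
Nakayama's lemma. Hence for each $j$ there are matrices $\rho,\rho'$ over $R$
with
\begin{equation}\label{homotopy}
\tau_v\rho+\rho'd_v=t_j\cdot\mathrm{id}\,.
\end{equation}

{\it Step 2}. Let $\omega=(a,\eta)\in R^n\oplus(L^0\otimes R)$ be divisible by
$t_j^m$, where $m\ge2$. Taylor's formula
$\psi(b)=\sum_\beta a^\beta\,\partial^\beta b/\beta!$ defines an endomorphism
$\psi$ of $R$, the substitution $x\mapsto x+a$. Let $\Theta$ be the
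$R$--algebra endomorphism of $\Lambda V\otimes R$ which equals
$\mathrm{id}+\eta$ on $V$. Both are congruent to the identity modulo $\fd^m$,
so they are automorphisms, $R$ being complete. Put
$\Xi_\omega=\Theta^{-1}\circ(1\otimes\psi)$. For $v\in\km(R)$ the conjugate
$\Xi_\omega v\,\Xi_\omega^{-1}$ lies in $\km(R)$, and expansion to first order
gives
\begin{equation}\label{firstorder}
\Xi_\omega v\,\Xi_\omega^{-1}\equiv v+\tau_v(\omega)\pmod{t_j^{2m}}.
\end{equation}

{\it Step 3}. Put $\fb_j=(t_1^3,\dots,t_j^3)$ and $e=3hn$, so that
$\fd^e\subset\fb_n$. Since $\fb_0=0$, it is enough to show that a solution
congruent to $y$ modulo $\fb_j$ is conjugate, by an automorphism of the
required kind, to a solution congruent to $y$ modulo $\fb_{j-1}$.

Write $t=t_j$, and let $v\in\km(R)$ satisfy $y\equiv v+t^s\theta$ modulo
$\fb_{j-1}$, with $s\ge3$ and $\theta\in L^1\otimes R$. We have $y^2=v^2=0$,
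and $t$ is a non--zero--divisor modulo $\fb_{j-1}$. Hence
$d_v\theta\equiv-t^s\theta^2$ modulo $\fb_{j-1}$. Take $\rho$ from
(\ref{homotopy}) and put $\omega=t^{s-1}\rho(\theta)$. Then
$$\tau_v(\omega)=t^s\theta-t^{s-1}\rho'(d_v\theta)\equiv t^s\theta
\pmod{\fb_{j-1}+(t^{2s-1})}.$$
By (\ref{firstorder}), $\Xi_\omega v\,\Xi_\omega^{-1}\equiv y$ modulo
$\fb_{j-1}+(t^{2s-2})$, and $2s-2>s$.

We start with $s=3$ and iterate. The automorphisms $\Xi_\omega$ tend to the
identity $\fd$--adically. So their composites converge to an endomorphism
congruent to the identity modulo $\fd^2$, which is an automorphism. Since
$R/\fb_{j-1}$ is separated, it conjugates $v$ to a solution congruent to $y$
modulo $\fb_{j-1}$.
\end{proof}

\section{Proof of Theorems 1 and 2}\label{S7}

Take $e$ from Proposition \ref{equiv} and $y'\in\km(A)$ from Proposition
\ref{approx}. As $\km$ is of finite type, $y'$ comes from a point
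$y'_E\in\km(E)$, where $E$ is an \'etale $P$--algebra with $E/\fd=P/\fd$ which
maps to $A$. Let $y'_R$ be its image over $R$, and let $F'$ be the list of the
values of $y'_E$ on the basis of $V_1$.

Apply Proposition \ref{equiv} to $y'_R$, and let $\psi$ be the restriction of
$\Xi$ to $R$. It preserves $\fd$ and maps the ideal $F'R$ onto $(F)$. Being
congruent to the identity modulo $\fd$, it fixes all idempotents. So it acts on
each local factor of each $R_\lambda$ separately. Put
$$I'=\psi^{-1}(I)=\prod_\lambda I'_\lambda\,.$$
The ideal $I'_\lambda$ defines, at the points $p_i$, singularities isomorphic
to those of the $\lambda$--th collection. By (\ref{incl}),
\begin{equation}\label{sat}
\fd\,I'\subset F'R\subset I'.
\end{equation}
Thus $F'$ defines these singularities up to embedded points. The following
lemma supplies the missing equations.

\begin{lemma}\label{torsion}
Every element of $I'$ is congruent modulo $F'R$ to the image of an element
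of $E$.
\end{lemma}

\begin{proof}
Let $\kc$ be the complex
$P\to\bigoplus_jP[1/\delta_j]\to\dots\to P[1/(\delta_1\cdots\delta_n)]$, placed
in cohomological degrees $0,\dots,n$. For $B=E$ and for $B=R$, the sequences
$\delta_1^s,\dots,\delta_n^s$ are regular. So $\kc\otimes B$ has cohomology
only in degree $n$, where it is $\varinjlim_sB/(\delta_1^s,\dots,\delta_n^s)$.
By (\ref{quot}), the map $\kc\otimes E\to\kc\otimes R$ is a quasi--isomorphism.
Since $\kc$ is bounded and the terms of $\kt(y'_E)$ are free, the left vertical
arrow in the commutative diagram
$$
\begin{CD}
H^0(\kc\otimes\kt(y'_E)) @>>> E/F'E\\
@VVV @VVV\\
H^0(\kc\otimes\kt(y'_R)) @>>> R/F'R
\end{CD}
$$
is an isomorphism. Here the horizontal arrows are induced by the projection
$\kc\to P$. It remains to show that the image of the lower arrow contains
$I'/F'R$.

Put $H_q=H_q(\kt(y'_R))$ and consider the spectral sequence
$$H^p(\kc\otimes H_q)\ \Longrightarrow\ H^{p-q}(\kc\otimes\kt(y'_R))\,.$$
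The lower arrow is the edge map to $H^0(\kc\otimes H_0)$. This is the submodule
of $R/F'R$ consisting of the elements killed by a power of $\fd$, and it
contains $I'/F'R$ by (\ref{sat}). The differentials which leave this term end
in subquotients of $H^p(\kc\otimes H_{p-1})$, where $2\le p\le n$. By Lemma
\ref{tate}, transported by $\Xi$, we have $H_q[1/\delta_j]=0$ for
$1\le q\le n+1$ and all $j$. So these groups vanish, and the edge map is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
{\it Step 1}. Take $\zeta$ and $g$ from Lemma \ref{onevar}, and let
$(\zeta_\lambda)$ be the image of $\zeta$ in $R$. For an integer $b\ge1$ let
$W_\lambda(b)$ be the space of all $G\in\K[x,z]$ with
$$\deg_xG\le bD_\lambda,\qquad\deg_zG\le b,\qquad
G(x,\zeta_\lambda)\in I'_\lambda\,.$$
Let $I'_\lambda(b)\subset I'_\lambda$ be the ideal generated by the values
$G(x,\zeta_\lambda)$, $G\in W_\lambda(b)$. We claim that there is one $b$ with
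$I'_\lambda(b)=I'_\lambda$ for all $\lambda$.

By Lemma \ref{torsion}, each $a\in I'$ lies in an ideal generated by finitely
many elements of $I'$ which come from $E$. By Lemma \ref{onevar}(ii) these are,
up to units of $R$, of the form $G(\zeta)$ with $G\in P[z]$. By the definition
of $P$, this shows:
\begin{equation}\label{each}
\text{for each $a\in I'$ there is $b$ with $a_\lambda\in I'_\lambda(b)$ for all
$\lambda$.}
\end{equation}
Since $I'_\lambda$ is finitely generated, (\ref{each}) shows that there is a
least $b_\lambda\ge1$ with $I'_\lambda(b_\lambda)=I'_\lambda$. If
$b_\lambda>1$, choose $a_\lambda\in I'_\lambda\setminus I'_\lambda(b_\lambda-1)$,
and otherwise put $a_\lambda=0$. Applied to this $a$, statement (\ref{each})
says that the $b_\lambda$ are bounded. This proves the claim.

{\it Step 2}. Enlarge $b$ so that $g_\lambda\in W_\lambda(b)$ for all
$\lambda$. Fix $\lambda$, let $G_1,\dots,G_m$ be a basis of $W_\lambda(b)$, and
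put $q_i=(p_i,1)\in\A^{n+1}$. By Lemma \ref{onevar}(i), we have
$\zeta_\lambda(p_i)=1$ and $(\partial g_\lambda/\partial z)(q_i)=1$. Hence the
substitution $z=\zeta_\lambda$ induces an isomorphism
$$\widehat\ko_{\A^{n+1},q_i}/(g_\lambda)\cong\widehat\ko_{\A^n,p_i}\,.$$
It takes the ideal $(G_1,\dots,G_m)$, which contains $g_\lambda$, to the
component of $I'_\lambda$ at $p_i$. So the scheme $\{G_1=\dots=G_m=0\}$ has the
singularity $X_i$ at $q_i$. By (\ref{Dbound}), the bounds (\ref{upper}) hold
with a constant independent of $\lambda$. As explained in Section \ref{S3},
this proves the first assertion.

{\it Step 3}. For the converse, let polynomials $G_j$ of bidegree at most
$(a,b)$ define $X_i$ at distinct points $q_i$. Together with the minors of size
$c+1\le n$ of their Jacobian matrix, they generate an ideal of colength
$\nu(X_i)$ at $q_i$. All these polynomials have bidegree at most $(na,nb)$.
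Take $n+1$ general linear combinations of them. These have an isolated common
zero of multiplicity at least $\nu(X_i)$ at each $q_i$. B\'ezout's inequality
for isolated zeros on $\PP^n\times\PP^1$ gives $\nu\le(n+1)(na)^n(nb)$, which
is (\ref{lower}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $G_j$ and $q_i$ be as in Step 2 above, and let $(a,b)$ bound the bidegrees,
with $1\le a\le C_n\nu^{1/n}$ and $1\le b\le C_n$. Put $k=n-c$. Near the points
$q_i$ the scheme $\{G_1=\dots=G_m=0\}$ is reduced and of pure dimension $k$.
Let $Y_0$ be the union of those of its irreducible components which contain
some $q_i$. Then $Y_0$ has pure dimension $k$, has the singularity $X_i$ at
$q_i$, and meets the other components in dimension less than $k$.

(i) Let $\pi:\A^{n+1}\to\A^n$ be the projection, and let $Y\subset\PP^n$ be the
closure of $\pi(Y_0)$. The variety $Y_0$ lies on the hypersurface
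$\{g_\lambda=0\}$, which is \'etale over $\A^n$ at the points $q_i$. Hence $Y$
has pure dimension $k$, and $X_i$ is a union of branches of $Y$ at $p_i$. Let
$H\subset\A^n$ be a general affine subspace of dimension $c$. The points of
$Y_0$ above $H$ are isolated common zeros of the $G_j$ on $H\times\A^1$, and
they map onto $Y\cap H$. B\'ezout's inequality on $\PP^c\times\PP^1$ gives
$$\deg Y\le(c+1)\,a^cb\le n\,C_n^{c+1}\,\nu^{c/n}.$$

To see that the exponent is optimal, let $X$ be the cone over a smooth complete
intersection of $c$ hypersurfaces of degree $d\ge2$ in $\PP^{n-1}$. The ideal
$J$ lies in $\fm^{d-1}$ and is generated by forms of degree at most $cd$. So
$\nu(X)\le(cd)^n$, and $\nu(X)$ tends to infinity with $d$. If $X$ is a union
of branches of $Y$, then $\deg Y$ is at least the multiplicity of $X$, which is
$d^c\ge c^{-c}\,\nu(X)^{c/n}$.

(ii) Let $\overline Y_0$ be the closure of $Y_0$ in $\PP^{n+1}$. Intersecting
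with a general linear subspace of dimension $c+1$, we get
$$\deg\overline Y_0\le(a+b)^{c+1}\le(2C_n)^{c+1}\,\nu^{(c+1)/n}.$$
The lines joining $q_i$ to the other points of $\overline Y_0$ sweep out a set
of dimension at most $k+1\le n$. The Zariski tangent space of $\overline Y_0$
at $q_i$ also has dimension at most $n$. Project $\overline Y_0$ to $\PP^n$
from a point outside all these sets. The projection is finite, and its fibre
through $q_i$ is the reduced point $q_i$. Hence it is a closed immersion over a
neighbourhood of the image of each $q_i$. The image of $\overline Y_0$ is the
required variety.
\end{proof}

\begin{thebibliography}{BDLD}

\bibitem[Ar68]{Ar68} M. Artin, {\it On the solutions of analytic equations},
Invent. Math. {\bf 5} (1968), 277--291.

\bibitem[Ar69]{Ar69} M. Artin, {\it Algebraic approximation of structures over
complete local rings}, Publ. Math. IH\'ES {\bf 36} (1969), 23--58.

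\bibitem[BDLD]{BDLD} J. Becker, J. Denef, L. Lipshitz and L. van den Dries,
{\it Ultraproducts and approximation in local rings I}, Invent. Math. {\bf 51}
(1979), 189--203.

\bibitem[Bo]{Bo} A. Borel, {\it Linear algebraic groups}, 2nd ed., Springer,
1991.

\bibitem[B\v C]{BC} A. Bouthier and K. \v Cesnavi\v cius, {\it Torsors on loop
groups and the Hitchin fibration}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 55}
(2022), 791--864.

\bibitem[CS]{CS} S. D. Cutkosky and H. Srinivasan, {\it An intrinsic criterion
for isomorphism of singularities}, Amer. J. Math. {\bf 115} (1993), 789--821.

\bibitem[El]{El} R. Elkik, {\it Solutions d'\'equations \`a coefficients dans
un anneau hens\'elien}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 6} (1973),
553--603.

\bibitem[GR]{GR} O. Gabber and L. Ramero, {\it Almost ring theory}, Lecture
Notes in Math. 1800, Springer, 2003.

\bibitem[GLS]{GLS} G.-M. Greuel, C. Lossen and E. Shustin, {\it Plane curves of
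minimal degree with prescribed singularities}, Invent. Math. {\bf 133} (1998),
539--580.

\bibitem[GP]{GP} G.-M. Greuel and T. H. Pham, {\it Finite determinacy of
matrices and ideals}, J. Algebra {\bf 530} (2019), 195--214.

\bibitem[Ha]{Ha} R. Hartshorne, {\it Connectedness of the Hilbert scheme},
Publ. Math. IH\'ES {\bf 29} (1966), 5--48.

\bibitem[Hi]{Hi} H. Hironaka, {\it On the equivalence of singularities I}, in:
Arithmetical Algebraic Geometry, Harper \& Row, 1965, 153--200.

\bibitem[Le]{Le} C. Lech, {\it Note on multiplicities of ideals}, Ark. Mat.
{\bf 4} (1960), 63--86.

\bibitem[MvS]{MvS} K. M\"ohring and D. van Straten, {\it A criterion for the
equivalence of formal singularities}, Amer. J. Math. {\bf 124} (2002),
1319--1327.

\bibitem[NR]{NR} D. G. Northcott and D. Rees, {\it Reductions of ideals in
local rings}, Proc. Cambridge Philos. Soc. {\bf 50} (1954), 145--158.

\bibitem[Pa]{Pa} V. P. Palamodov, {\it Deformations of complex spaces}, Russian
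Math. Surveys {\bf 31} (1976), no.~3, 129--197.

\bibitem[Ro]{Ro} G. Rond, {\it Artin approximation}, J. Singul. {\bf 17}
(2018), 108--192.

\bibitem[SS]{SS} G. Scheja and U. Storch, {\it \"Uber Spurfunktionen bei
vollst\"andigen Durchschnitten}, J. Reine Angew. Math. {\bf 278/279} (1975),
174--190.

\bibitem[Sh]{Sh} E. Shustin, {\it Analytic order of singular and critical
points}, Trans. Amer. Math. Soc. {\bf 356} (2004), 953--985.

\bibitem[St]{St} The Stacks Project Authors, {\it The Stacks Project},
\texttt{stacks.math.columbia.edu}.

\bibitem[Ta]{Ta} J. Tate, {\it Homology of Noetherian rings and local rings},
Illinois J. Math. {\bf 1} (1957), 14--27.

\end{thebibliography}

\end{document}
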